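\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mcS}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\Id}{\mathbb I}
\newcommand{\del}{\partial}
\newcommand{\defeq}{\stackrel{\scriptscriptstyle\text{def}}=}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\step}[1]{\par\medskip\emph{#1}}

\begin{document}
\title{A Short Proof of Global Well-posedness\\ for a 2D Q-tensor Flow with a Cubic Term}
\author{Claude}
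\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iyer, Xu and Zarnescu proved that the planar gradient flow of the Landau--de Gennes energy with a cubic elastic term has a unique global weak solution when the data are small in $L^\infty$. We give a short proof of their theorem that uses no approximation scheme. The nonlinearity is multiplied by a scalar depending only on $\norm{Q(t)}_{L^\infty}$. One application of Schauder's theorem solves the modified equation on any time interval, and a maximum principle shows that the scalar equals one. The proof covers inhomogeneous boundary data and gives uniqueness among all weak solutions, small or not.
\end{abstract}

\section{Introduction}

This paper concerns the global well-posedness theorem of Iyer, Xu and Zarnescu~\cite{IXZ} for a model of nematic liquid crystals. The model is a quasilinear system that is parabolic only where its solution is small. We show that its solutions can nevertheless be obtained directly from the $L^2$ theory of the heat equation.

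Let $\Omega\subset\R^2$ be a smooth bounded domain, and let $\mcS^{(2)}$ be the space of symmetric, trace free $2\times2$ matrices. The Landau--de Gennes energy of $Q:\Omega\to\mcS^{(2)}$ is
\begin{multline*}
\mathcal E[Q]=\int_\Omega\Big(L_1|\nabla Q|^2+L_2\del_jQ_{ik}\del_kQ_{ij}+L_3\del_jQ_{ij}\del_kQ_{ik}
+L_4Q_{lk}\del_kQ_{ij}\del_lQ_{ij}\\
+\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\tr^2(Q^2)\Big)\,dx .
\end{multline*}
The coefficient $b$ plays no role, because $\tr(Q^3)$ vanishes on $\mcS^{(2)}$. The standing hypotheses of~\cite{IXZ} include $L_1+L_2>0$, $L_1+L_3>0$ and $c>0$. We only need their consequence
\begin{equation}\label{eqnCoeff}
\zeta\defeq2L_1+L_2+L_3>0\qquad\text{and}\qquad c>0 .
\end{equation}
The $L^2$ gradient flow of $\mathcal E$ studied in~\cite{IXZ} can be written as (see Appendix~\ref{sxnAlgebra})
\begin{equation}\label{eqnFlow}
\del_tQ-\zeta\Delta Q=\N(Q),
\end{equation}
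where
\begin{equation}\label{eqnN}
\N(Q)\defeq 2L_4\,\del_k(Q_{kl}\del_lQ)-L_4\Big(M-\frac{\tr M}{2}\Id\Big)-(a+c|Q|^2)Q,
\qquad M_{kl}\defeq\del_kQ:\del_lQ .
\end{equation}
The initial and boundary conditions are
\begin{equation}\label{eqnData}
Q(0)=Q_0,\qquad Q(t)|_{\del\Omega}=\tilde Q,\qquad\text{where } Q_0|_{\del\Omega}=\tilde Q .
\end{equation}

We prove the following.
\begin{itemize}
\item Smallness in $L^\infty$ is preserved by a cut-off version of~\eqref{eqnFlow}, for solutions that are not assumed to be bounded (Proposition~\ref{ppnSmall}).
\item The problem \eqref{eqnFlow}--\eqref{eqnData} has a unique global weak solution if $Q_0\in H^1\cap L^\infty$ is small in $L^\infty$ and $a$ is not too negative (Theorem~\ref{thmMain}). This is \cite[Theorem~2.1]{IXZ}.
\end{itemize}
The complementary results of~\cite{IXZ}, on large data and on eigenvalue constraints, are not considered here.

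The difficulty lies in the construction of solutions. The $H^2$ estimate requires $\norm{Q}_{L^\infty}$ to be small, and smallness comes from a maximum principle that the usual approximations destroy. In~\cite{IXZ} this is resolved by adding a singular potential, regularizing it, taking a Galerkin projection, and passing to three successive limits. Cai, Shen and Xu~\cite{CSX} gave a second proof, through the solvability and convergence of a stabilized time discretization. Liu, Wu and Xu~\cite{LWX} treat the flow coupled to a fluid on the torus. They solve a regularized system locally for $H^2$ data, continue the solution, remove the regularization, and reach $H^1\cap L^\infty$ data by density. Chen and Xu~\cite{CX} construct classical solutions in H\"older spaces on the whole space, and Huang and Zhao~\cite{HZ} prove regularity of the solutions of~\cite{IXZ}.

Our approach is to fix a small $r>0$ and solve the single equation
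\begin{equation}\label{eqnCut}
\del_tQ-\zeta\Delta Q=\theta_Q\,\N(Q),
\qquad\text{where}\quad
\theta_Q(t)\defeq\bigg(\frac{r}{\max\{r,\norm{Q(t)}_{L^\infty(\Omega)}\}}\bigg)^3 .
\end{equation}
Since $\theta_Q\norm{Q}_{L^\infty}\le r$, the right hand side is bounded in $L^2$ by a small multiple of $\norm{D^2Q}_{L^2}$ plus a constant, \emph{however large $Q$ is}. Schauder's theorem therefore applies on any time interval. Since $\theta_Q$ does not depend on $x$, it merely rescales the coefficients $L_4,a,c$ at each time, and the maximum principle survives. It gives $\norm{Q(t)}_{L^\infty}<r$, so $\theta_Q\equiv1$. Thus no parameter is sent to a limit, the data are not smoothed, and neither a continuation argument nor the energy law is needed.

Cutting off a nonlinearity by a function of a norm is a well known device; see for instance the globally modified Navier--Stokes equations of Caraballo, Real and Kloeden~\cite{CRK}. The three estimates we use (a truncation argument for $|Q|^2$, an interpolation bound for the $L_4$ terms, and an $L^2$ estimate for differences) are adapted from~\cite{IXZ}. The divergence form~\eqref{eqnN}, and the treatment of these estimates in tensor notation, are as in~\cite{LWX}. Our contribution is the observation that the cut-off in~\eqref{eqnCut} turns these estimates into a complete proof. All of them are proved below.

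\subsection*{Plan of this paper.}
Section~\ref{sxnMain} contains the statements and the notation, and Section~\ref{sxnProof} contains the proofs. Appendix~\ref{sxnAlgebra} checks two elementary facts about planar $Q$-tensors. Appendix~\ref{sxnDomain}, which is not needed for the main theorem, shows that the smallness threshold can be chosen independently of $\Omega$.

\section{Main results and notational conventions}\label{sxnMain}

For $T>0$ we work in the spaces of $\mcS^{(2)}$-valued functions
\[
X_T\defeq L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega)),\qquad Y_T\defeq L^2(\Omega\times(0,T)).
\]
Recall that $X_T\subset C([0,T];H^1(\Omega))$, see \cite[\S5.9.2]{Evans}. Given $r>0$, our assumptions on the data are
\begin{equation}\label{eqnSmall}
Q_0\in H^1(\Omega),\qquad \tilde Q=Q_0|_{\del\Omega}\in H^{3/2}(\del\Omega),\qquad
\norm{Q_0}_{L^\infty}<r,\qquad a\ge-cr^2 .
\end{equation}
The first result says that the cut-off in~\eqref{eqnCut} is never active.

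\begin{proposition}\label{ppnSmall}
Assume \eqref{eqnCoeff}, \eqref{eqnSmall} and $3|L_4|r\le\zeta$. If $Q\in X_T$ satisfies \eqref{eqnData} and solves \eqref{eqnCut} almost everywhere, then for all $t\in[0,T]$
\begin{equation}\label{eqnBound}
\norm{Q(t)}_{L^\infty}^2\le m(t)\defeq r^2-\big(r^2-\norm{Q_0}_{L^\infty}^2\big)e^{-2cr^2t}<r^2 .
\end{equation}
\end{proposition}

By elliptic regularity \cite[\S6.3.2]{Evans} there is a constant $K=K(\Omega)\ge1$ such that
\begin{equation}\label{eqnElliptic}
\norm{D^2W}_{L^2}\le K\norm{\Delta W}_{L^2}\qquad\text{for all }W\in H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}

\begin{theorem}\label{thmMain}
Assume \eqref{eqnCoeff}, and let $r>0$ satisfy
\begin{equation}\label{eqnThreshold}
60K|L_4|\,r\le\zeta .
\end{equation}
If \eqref{eqnSmall} holds, then \eqref{eqnFlow}--\eqref{eqnData} has a unique global weak solution (Definition~\ref{dfnWeak}). This solution satisfies \eqref{eqnBound} for all $t\ge0$.
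\end{theorem}

\begin{remark}
To obtain \cite[Theorem~2.1]{IXZ}, take $r=\sqrt{2\eta_2}$ with
\[
\eta_2=\frac{\zeta^2}{7200\,K^2L_4^2},
\]
or with any $\eta_2>0$ if $L_4=0$. The smallness hypotheses there are $|a|\le2c\eta_2$ and
\begin{equation}\label{eqnIXZ}
\norm{\tilde Q}_{L^\infty(\del\Omega)}\le\norm{Q_0}_{L^\infty(\Omega)}<\sqrt{2\eta_2},
\end{equation}
so \eqref{eqnSmall} holds. Both inequalities in \eqref{eqnIXZ} persist with $Q(t)$ in place of $Q_0$: the first holds for the trace of any bounded $H^1$ function, and the second is \eqref{eqnBound}. Appendix~\ref{sxnDomain} shows that $K$ may be replaced by $1$. The resulting threshold exceeds the one computed in~\cite{IXZ} on every domain.
\end{remark}

\subsection*{Notational conventions.}
Repeated indices are summed over $\{1,2\}$, and $\Id$ is the identity matrix. We write $A:B=A_{ij}B_{ij}$, and $|\cdot|$ is the Euclidean norm of a tensor of any order. In particular $|\nabla Q|^2=\del_kQ:\del_kQ$ and $|D^2Q|^2=\del_k\del_lQ:\del_k\del_lQ$. A norm without subscript is that of $L^2(\Omega)$. The matrix $M=M(Q)$ in \eqref{eqnN} is a Gram matrix, so it is positive semidefinite and $|M|\le\tr M=|\nabla Q|^2$.

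\section{Global well-posedness for small data}\label{sxnProof}

Besides \eqref{eqnElliptic} and the Sobolev embeddings, we use the following textbook facts.
\begin{enumerate}
\item[(a)] \emph{Harmonic extension} \cite[Ch.~2]{Grisvard}. Every $\tilde Q\in H^{3/2}(\del\Omega)$ has a harmonic extension $G\in H^2(\Omega)$, and $\norm{G}_{L^\infty}\le\norm{\tilde Q}_{L^\infty(\del\Omega)}$.

\item[(b)] \emph{The heat equation} \cite[\S7.1.3]{Evans}. For $W_0\in H^1_0$ and $F\in Y_T$, the problem $\del_tW-\zeta\Delta W=F$, $W(0)=W_0$, $W|_{\del\Omega}=0$ has a unique solution $W\in X_T$, which depends linearly and continuously on $(W_0,F)$. Testing with $-2\zeta\Delta W$ gives, for $t\le T$,
\begin{equation}\label{eqnHeat}
\zeta\norm{\nabla W(t)}^2+\zeta^2\int_0^t\norm{\Delta W}^2\,ds\le\zeta\norm{\nabla W_0}^2+\norm{F}_{Y_T}^2 .
\end{equation}

\item[(c)] \emph{The Aubin--Lions lemma} \cite[Corollary~4]{Simon}. Since $H^2(\Omega)$ embeds compactly in $W^{1,4}(\Omega)$, the space $X_T$ embeds compactly in $L^2(0,T;W^{1,4}(\Omega))$.

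\item[(d)] \emph{Schauder's theorem} \cite[V.10.5]{DS}. A weakly sequentially continuous map of a closed ball of a separable Hilbert space into itself has a fixed point. (In the weak topology the ball is compact, convex and metrizable.)

\item[(e)] \emph{Ladyzhenskaya's inequality} \cite[Ch.~1]{Lady}. For $V\in H^1_0(\Omega)$ we have $\norm{V}_{L^4}^2\le C\norm{V}\norm{\nabla V}$.
\end{enumerate}
We also need a Gagliardo--Nirenberg inequality, whose classical proof gives an explicit constant.

\begin{lemma}\label{lmaGN}
If $W\in H^2\cap H^1_0$, then $\norm{\nabla W}_{L^4}^2\le4\norm{W}_{L^\infty}\norm{D^2W}$.
\end{lemma}
\begin{proof}
Integrating by parts and using $|\Delta W|\le\sqrt2\,|D^2W|$, we find
\[
\norm{\nabla W}_{L^4}^4=-\int_\Omega W:\del_k\big(|\nabla W|^2\del_kW\big)\,dx
\le(2+\sqrt2)\norm{W}_{L^\infty}\norm{\nabla W}_{L^4}^2\norm{D^2W}.\qedhere
\]
\end{proof}

\subsection{Preservation of smallness}

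\begin{proof}[Proof of Proposition~\ref{ppnSmall}]
Write $\theta=\theta_Q$, and set
\[
\rho=|Q|^2,\qquad A=\zeta\Id+2\theta L_4Q,\qquad B=\zeta\Id+3\theta L_4Q .
\]
For almost every $t$ we have $Q(t)\in H^2$, and so $\rho(t)\in H^2$ because $H^2$ is an algebra. Take the inner product of \eqref{eqnCut} with $2Q$. Since $\theta$ is independent of $x$ and $Q:\Id=0$, we obtain
\begin{equation}\label{eqnRho}
\del_t\rho=\dv(A\nabla\rho)-2B:M-2\theta(a+c\rho)\rho .
\end{equation}
By the definition of the cut-off, $3\theta|L_4||Q|\le3|L_4|r\le\zeta$. Hence $A$ and $B$ are positive semidefinite, and $B:M\ge0$. On the set $\{\rho>m\}$, the bounds $a\ge-cr^2$ and $0<\theta\le1$ give
\[
-2\theta(a+c\rho)\rho\le2c\rho\,(r^2-\rho)^+\le2cr^2(r^2-\rho)^+\le2cr^2(r^2-m)=m' .
\]
Thus $\del_t(\rho-m)\le\dv(A\nabla\rho)$ on this set.

Let $z=(\rho-m)^+$. Then $z(0)=0$, and $z(t)\in H^1_0$ for almost every $t$ because $|\tilde Q|^2\le m(0)\le m(t)$. Consequently
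\[
\frac12\norm{z(t)}^2=\int_0^t\!\!\int_\Omega z\,\del_t(\rho-m)\,dx\,ds
\le-\int_0^t\!\!\int_\Omega A\nabla z\cdot\nabla z\,dx\,ds\le0 .
\]
The equality is the chain rule for the absolutely continuous functions $Q(x,\cdot)$, integrated in $x$. Fubini's theorem applies because the integrand is bounded by $2|Q|^3|\del_tQ|+m'|Q|^2$, and $Q\in C([0,T];L^6)$. Hence $z=0$, which is \eqref{eqnBound}.
\end{proof}

\subsection{An estimate for the nonlinearity}

From now on we assume \eqref{eqnSmall} and let $G$ be the harmonic extension of $\tilde Q$. It takes values in $\mcS^{(2)}$, and $\norm{G}_{L^\infty}\le r$ by~(a). The next estimate is for a fixed time and does not require $Q$ to be small.

\begin{lemma}\label{lmaN}
There is a constant $C_0$ such that, for every $\mcS^{(2)}$-valued $W\in H^2\cap H^1_0$, the function $Q=G+W$ satisfies
\[
\norm{\theta_Q\,\N(Q)}\le50|L_4|\,r\,\norm{D^2W}+C_0 .
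\]
\end{lemma}
\begin{proof}
Expand the derivative in \eqref{eqnN}, and use $|\dv Q|\le|\nabla Q|$ (Appendix~\ref{sxnAlgebra}) together with $|M-\frac12(\tr M)\Id|\le|M|\le|\nabla Q|^2$. This gives
\[
|\N(Q)|\le|L_4|\big(2|Q||D^2Q|+3|\nabla Q|^2\big)+|a||Q|+c|Q|^3 .
\]
We have $\theta_Q\norm{Q}_{L^\infty}^j\le r^j$ for $0\le j\le3$. In particular $\theta_Q\norm{W}_{L^\infty}\le2r$, so Lemma~\ref{lmaGN} yields
\[
\theta_Q\norm{\nabla Q}_{L^4}^2\le2\theta_Q\norm{\nabla W}_{L^4}^2+2\norm{\nabla G}_{L^4}^2
\le16r\norm{D^2W}+2\norm{\nabla G}_{L^4}^2 .
\]
Since $2+3\cdot16=50$, the lemma follows with
\[
C_0=|L_4|\big(2r\norm{D^2G}+6\norm{\nabla G}_{L^4}^2\big)+(|a|r+cr^3)|\Omega|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Weak solutions}

\begin{definition}\label{dfnWeak}
A \emph{weak solution} on $(0,T)$ is a function $Q\in X_T\cap L^\infty(\Omega\times(0,T))$ that satisfies \eqref{eqnData} and solves \eqref{eqnFlow} in the sense of distributions. A \emph{global weak solution} is a weak solution on $(0,T)$ for every $T>0$.
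\end{definition}

This is the notion of \cite[Definition~3.1]{IXZ}.\footnote{We read the integral identity there as the distributional form of the equation, that is, with symmetric test matrices and with the sign of the $Q_0$ term given by integration by parts.}
By Lemma~\ref{lmaGN} applied to $Q-G$, every weak solution satisfies
\begin{equation}\label{eqnL4}
\nabla Q\in L^4(\Omega\times(0,T)).
\end{equation}
Hence $\N(Q)\in Y_T$, and \eqref{eqnFlow} holds almost everywhere.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Fix any $T>0$, and let $W_0=Q_0-G\in H^1_0$. For $F\in Y_T$ let $W$ be the solution of the heat equation in~(b), put $Q=G+W$, and define
\[
\Phi(F)\defeq\theta_Q\,\N(Q).
\]
All these functions take values in $\mcS^{(2)}$. Moreover $Q$ satisfies \eqref{eqnData} and $\del_tQ-\zeta\Delta Q=F$, so a fixed point of $\Phi$ gives a solution of \eqref{eqnCut}.

\step{Step 1: An invariant ball.}
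By Lemma~\ref{lmaN}, \eqref{eqnElliptic}, \eqref{eqnThreshold} and \eqref{eqnHeat},
\[
\norm{\Phi(F)}_{Y_T}\le\frac56\,\zeta\norm{\Delta W}_{Y_T}+C_0\sqrt T
\le\frac56\Big(\norm{F}_{Y_T}+\sqrt\zeta\,\norm{\nabla W_0}\Big)+C_0\sqrt T .
\]
Thus $\Phi$ maps the closed ball of radius $5\sqrt\zeta\,\norm{\nabla W_0}+6C_0\sqrt T$ in $Y_T$ into itself.

\step{Step 2: Existence.}
We check that $\Phi$ is weakly sequentially continuous on this ball. If $F_n\rightharpoonup F$, then the corresponding functions satisfy $Q_n\rightharpoonup Q$ in $X_T$ by~(b). By~(c), every subsequence has a further subsequence along which $Q_n(t)\to Q(t)$ in $W^{1,4}$, and hence in $L^\infty$, for almost every $t$. For a test function $\varphi\in C_c^\infty(\Omega\times(0,T))$ consider
\[
j_n(t)=\theta_{Q_n}(t)\int_\Omega\N(Q_n):\varphi\,dx ,
\]
and define $j(t)$ in the same way from $Q$. Once the derivative $\del_k$ in the first term of \eqref{eqnN} is moved onto $\varphi$, the integrand is a polynomial in $Q_n$ and $\nabla Q_n$, of degree at most two in $\nabla Q_n$. Therefore $j_n\to j$ almost everywhere along the subsequence. By Step~1 the $j_n$ are bounded in $L^2(0,T)$, so Vitali's theorem gives $\int_0^Tj_n\,dt\to\int_0^Tj\,dt$. The limit does not depend on the subsequence, and $\Phi(F_n)$ is bounded in $Y_T$. Hence $\Phi(F_n)\rightharpoonup\Phi(F)$.

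By~(d), $\Phi$ has a fixed point, and we obtain a solution $Q\in X_T$ of \eqref{eqnCut} and \eqref{eqnData}. Proposition~\ref{ppnSmall} gives \eqref{eqnBound}. Thus $\theta_Q\equiv1$, and $Q$ is a weak solution on $(0,T)$.

\step{Step 3: Uniqueness.}
Let $P$ be any weak solution on $(0,T)$ with the same data. Set $V=P-Q$ and $h=|\nabla P|+|\nabla Q|$. Then
\begin{gather*}
P_{kl}\del_lP-Q_{kl}\del_lQ=Q_{kl}\del_lV+V_{kl}\del_lP,\\
|M(P)-M(Q)|\le h|\nabla V|,\qquad(|P|^2P-|Q|^2Q):V\ge0 .
\end{gather*}
In the first line the coefficient of $\nabla V$ is the small solution $Q$, which is why $P$ need not be small. Subtracting the equations and testing with $V$ gives
\[
\frac12\frac d{dt}\norm{V}^2+\big(\zeta-2|L_4|r\big)\norm{\nabla V}^2
\le3|L_4|\int_\Omega h|V||\nabla V|\,dx+|a|\norm{V}^2 .
\]
By H\"older's inequality and~(e), the integral is at most $C\norm{h}_{L^4}\norm{V}^{1/2}\norm{\nabla V}^{3/2}$. Since $\zeta-2|L_4|r>0$, Young's inequality yields
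\[
\frac d{dt}\norm{V}^2\le C\big(1+\norm{h}_{L^4}^4\big)\norm{V}^2 .
\]
The coefficient is integrable in time by \eqref{eqnL4}, and $V(0)=0$. Gronwall's inequality gives $V=0$.

In particular the solutions constructed for different $T$ agree on their common interval, and together they form the unique global weak solution.
\end{proof}

\appendix
\section{The form of the equation in two dimensions}\label{sxnAlgebra}

In~\cite{IXZ} the flow is the system
\begin{align*}
\del_tQ_{ij}={}&2L_1\Delta Q_{ij}+(L_2+L_3)\big(\del_j\del_kQ_{ik}+\del_i\del_kQ_{jk}-\del_l\del_kQ_{lk}\,\delta_{ij}\big)\\
&+2L_4\big(\del_lQ_{ij}\del_kQ_{lk}+Q_{lk}\del_l\del_kQ_{ij}\big)-L_4\del_iQ_{kl}\del_jQ_{kl}
+\frac{L_4}2|\nabla Q|^2\delta_{ij}-\big(a+c\tr(Q^2)\big)Q_{ij}.
\end{align*}
The second line is $\N(Q)_{ij}$. To identify the first, write
\[
Q=\begin{pmatrix}p&q\\q&-p\end{pmatrix},\qquad
v=\dv Q=(\del_1p+\del_2q,\ \del_1q-\del_2p).
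\]
The factor multiplying $L_2+L_3$ is the symmetric, trace free matrix $\del_jv_i+\del_iv_j-(\dv v)\delta_{ij}$. Its first row has the entries $\del_1v_1-\del_2v_2=\Delta p$ and $\del_2v_1+\del_1v_2=\Delta q$. Hence this matrix is $\Delta Q$, and the system is \eqref{eqnFlow}. The formula for $v$ also gives $|\dv Q|^2\le2(|\nabla p|^2+|\nabla q|^2)=|\nabla Q|^2$.

\section{A threshold independent of the domain}\label{sxnDomain}

\begin{proposition}\label{ppnDomain}
Theorem~\ref{thmMain} remains true if \eqref{eqnThreshold} is replaced by $60|L_4|r\le\zeta$.
\end{proposition}
\begin{proof}
The constant $K$ was only needed in Step~1. For $W\in H^2\cap H^1_0$ one has the classical identity
\[
\norm{D^2W}^2=\norm{\Delta W}^2-\int_{\del\Omega}\kappa\,|\del_nW|^2\,d\sigma,
\]
where $\kappa$ is the curvature of $\del\Omega$ \cite[Theorem~3.1.1.1]{Grisvard}. Apply the trace inequality $\norm{f}_{L^2(\del\Omega)}^2\le\varepsilon\norm{\nabla f}^2+C_\varepsilon\norm{f}^2$ \cite[Theorem~1.5.1.10]{Grisvard} to $f=\nabla W$ with $\varepsilon$ small. This gives a constant $C_\Omega>0$ such that
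\[
\norm{D^2W}^2\le\tfrac{11}{10}\norm{\Delta W}^2+C_\Omega\norm{\nabla W}^2 .
\]
Take $T=(10\,\zeta C_\Omega)^{-1}$. By \eqref{eqnHeat}, the solution in~(b) satisfies
\[
\zeta^2\int_0^T\norm{D^2W}^2\,dt\le\tfrac{12}{10}\big(\zeta\norm{\nabla W_0}^2+\norm{F}_{Y_T}^2\big).
\]
Since $\sqrt{12/10}<11/10$, Lemma~\ref{lmaN} gives
\[
\norm{\Phi(F)}_{Y_T}\le\tfrac{11}{12}\big(\norm{F}_{Y_T}+\sqrt\zeta\,\norm{\nabla W_0}\big)+C_0\sqrt T .
\]
So $\Phi$ again has an invariant ball, and Step~2 gives a weak solution on $(0,T)$ satisfying \eqref{eqnBound}. Now $Q(T)$ satisfies \eqref{eqnSmall}, and $T$ does not depend on the data. Repeating the construction on $[T,2T]$, $[2T,3T]$, and so on, produces a global weak solution. On each interval \eqref{eqnBound} says that $r^2-\norm{Q}_{L^\infty}^2$ is, after time $s$, at least $e^{-2cr^2s}$ times its starting value. Multiplying these bounds gives \eqref{eqnBound} for all $t\ge0$. Step~3 is unchanged.
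\end{proof}

\begin{remark}
Proposition~\ref{ppnDomain} allows $\eta_2=\zeta^2/(7200L_4^2)$. The value chosen in the proof of \cite[Proposition~3.1]{IXZ} is at most $\zeta^2/(8640\,C_1^2L_4^2)$, where $C_1$ satisfies $\norm{D^2f}\le C_1(\norm{\Delta f}+\norm{f})$ for $f\in C_c^\infty(\Omega)$. Rapidly oscillating $f$ show that $C_1\ge1$, so that value is smaller than ours.
\end{remark}

\end{document}
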